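\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{The Optimal Bound on the Number of Podes\\ in Large Star Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider large simple graphs with prescribed density $\epsilon$ of edges and $\tau$ of $k$-stars. Kenyon, Radin, Ren and Sadun showed that the graphons maximizing the entropy under these constraints have finitely many podes. We prove that for all sufficiently large $k$ they have at most three, throughout the interior of the phase space, and that this bound is attained. We also locate the third pode: every maximizer is bipodal unless $k^2(1-\epsilon)$ lies between $2.539\ldots-o(1)$ and $O(\log k)$. The lower end of this window is sharp, and the upper end is sharp up to a constant factor.
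\end{abstract}

\section{Introduction}

We are concerned with the typical structure of large dense graphs in which the densities of two subgraphs are held fixed. By the large deviation principle of Chatterjee and Varadhan \cite{CV} and the variational principle of \cite{RS1}, this structure is described by the graphons which maximize the Shannon entropy subject to the two constraints.

In the \emph{$k$-star model} the subgraphs are an edge and a star with $k$ edges. The main theorem of Kenyon, Radin, Ren and Sadun \cite{KRRS1} is that every maximizer in this model is multipodal: the vertices fall into finitely many classes, or podes, and the probability of an edge depends only on the podes of its endpoints. They bound the number of podes by a constant depending on $k$. That constant comes from compactness and is not estimated, although their simulations for $k=2$ never produce more than two podes.

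Bipodality has since been proven in parts of the phase space. It holds just above the Erd\H{o}s-R\'enyi curve, apart from finitely many edge densities \cite{KRRS2}. For $k=2$ it also holds near the exceptional point of that curve, and near the corner of the upper boundary \cite{RS2}. It holds everywhere in the directed analogue of the model \cite{AZ}. The upper boundary itself was determined for every $k$ by Reiher and Wagner \cite{RW}. The recent preprint \cite{ARW} addresses finiteness of the number of podes for general subgraphs and almost all values of the constraints.

Here we find the optimal bound for all but finitely many $k$. There is a $k_0$ such that for $k\ge k_0$ every maximizer has \emph{at most three} podes (Theorem \ref{main}). Two podes suffice outside a window of edge densities of width $O(k^{-2}\log k)$ (Theorem \ref{window}). Inside the window there is an explicit region in which every maximizer has exactly three (Theorem \ref{region}). The threshold $k_0$ is not explicit. For $k<k_0$ we obtain only the bound five of Lemma \ref{five}, and we return to this in the Conclusion.

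Several ingredients have predecessors. Our first-order condition compares the value of a vertex with that of a possible replacement. This is the ``worth'' of Radin and Sadun \cite{RS3}, and it refines the consistency equation for degrees in \cite{KRRS1}. The instability of L-shaped graphons in Step 4 is a relative of calculations made on the upper boundary in \cite[Section 4]{KRRS1} and \cite{RW}. The determinants in Lemma \ref{five} are classical in total positivity \cite{Ka}.

\section{Notation and background}

A graphon is a symmetric measurable function $g:[0,1]^2\to[0,1]$; see \cite{Lov}. Its degree function is $d(u)=\int g(u,v)\,dv$, and its edge and $k$-star densities are $\epsilon=\int d$ and $\tau=\int d^k$. Its entropy is $\frac12\iint H(g)$, where $H(r)=-r\log r-(1-r)\log(1-r)$. The phase space is the set of achievable pairs $(\epsilon,\tau)$. A \emph{maximizer} will always mean a graphon of greatest entropy among those with given $(\epsilon,\tau)$ in the \emph{interior} of the phase space. (On the boundary, optimal graphons have at most three podes by \cite[Section 4]{KRRS1}.) We use the following result.

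\begin{theorem}[{\cite[Section 3]{KRRS1}}]\label{KRRS}
The degree function of a maximizer $g$ takes finitely many values, and there are constants $A,b$ such that almost everywhere
\[
g(u,v)=\frac1{1+\exp[A-b\,d(u)^{k-1}-b\,d(v)^{k-1}]}.
\]
\end{theorem}

The podes are the level sets of $d$, and $M$ denotes their number. We have $M\ge2$, since $\tau>\epsilon^k$. Also $b>0$, since otherwise $d(u)<d(u')$ would imply $g(u,\cdot)\ge g(u',\cdot)$.

It is convenient to take complements and rescale. Assume $k\ge3$, put $n=k-1$ and $\kappa=k/n$, and regard $q=1-g$ as a function on $[0,n]^2$. From now on the words `edge' and `degree' refer to $q$. The degree is $s(u)=\int_0^n q(u,v)\,dv$. We define the mass of edges, the \emph{cost} and the entropy by
\be
E=\frac12\iint q=\frac{n^2(1-\epsilon)}2,\qquad
C=\int\chi(s)=n(1-\tau),\qquad
\cS=\frac12\iint H(q),
\ee
where $\chi(s)=1-(1-s/n)^{n+1}$. On $[0,n]$ the function $\chi$ is increasing and concave, with
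\[
1-e^{-s}\le\chi(s)\le\min(1,\kappa s),\qquad \chi(s)=1-e^{-s}+O(1/n).
\]

\begin{lemma}\label{compare}
If $q$ is a maximizer, $E(q')=E(q)$ and $C(q')\le C(q)$, then $\cS(q')\le\cS(q)$.
\end{lemma}

\begin{proof}
For given $E$, the constant graphon has both the largest cost and the largest entropy. Some convex combination of it and $q'$ therefore has cost $C(q)$, and by concavity this combination has entropy at least $\cS(q')$.
\end{proof}

Finally, let $\sigma(t)=1/(1+e^{-t})$, $K(t)=\log(1+e^t)$ and $t^+=\max(t,0)$. Then $K'=\sigma$, and $K(t)=\max_r[H(r)+tr]$, the maximum being attained at $r=\sigma(t)$. We use freely the inequalities
\[
|\sigma''|,|\sigma'''|\le\sigma'\le\sigma\le K\le2(1+t^+)\sigma,\qquad H(\sigma(t))\le2(2+|t|)\sigma'(t),
\]
and, for $t\le0$, the inequalities $\sigma\le2\sigma'$ and $H(\sigma(t))\ge|t|\sigma(t)$.

\section{Tripodal Structure}

\subsection{Variational conditions}

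Let the podes of a maximizer have degrees $s_1>\dots>s_M$ and measures $w_1,\dots,w_M$, so that $\sum w_i=n$. Put
\[
x_i=b(1-s_i/n)^n,\qquad p_i=A-x_i,\qquad t_{ij}=A-x_i-x_j .
\]
Then $0<x_1<\dots<x_M<b$, and Theorem \ref{KRRS} says that $q_{ij}=\sigma(t_{ij})$. Let $S_i=\sum_jw_jH(q_{ij})$. For $0\le x\le b$ define
\[
D(x)=\sum_jw_j\sigma(p_j-x),\qquad \ell(x)=n\big(1-(x/b)^{1/n}\big),
\]
\[
V(x)=\sum_jw_jK(p_j-x)-\int_x^b\ell .
\]
Thus $D$ is a smoothed descending staircase, with a \emph{step} of height $w_j$ at $p_j$. We have $V'=\ell-D$ and $D(x_i)=\ell(x_i)=s_i$. The function $\ell$ is convex, with
\be\label{ell}
1/b\le-\ell'(x)\le1/x,\qquad 1-x/b\le\ell(x)\le\log(b/x).
\ee

\begin{lemma}\label{variations}
(a) The maximum of $V$ on $[0,b]$ is attained at every $x_i$.

(b) If $\sum\alpha_i=\sum\alpha_is_i=\sum\alpha_iS_i=0$, then $Q(\alpha):=\sum_{i,j}\alpha_i\alpha_jK(t_{ij})\le0$.
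\end{lemma}

\begin{proof}
The Lagrangian $\cL=\cS+AE-(b/\kappa)C$ is stationary with respect to the $q_{ij}$. The gradients of $E$ and $C$ in these variables are independent, because the $x_i$ are not all equal. So after any small variation we can restore the constraints by adjusting the $q_{ij}$, without changing $\cL$ to first order.

The derivative of $\cL$ with respect to the measure of a pode, old or new, which is joined to pode $j$ with density $r_j$ is
\[
W(r)=\sum_jw_j[H(r_j)+p_jr_j]-\frac b\kappa\,\chi\Big(\sum_jw_jr_j\Big).
\]
Replacing a little of pode $i$ by a new pode shows that $W(r)\le W(q_{i\cdot})$ for all $r$ and $i$. For $r_j=\sigma(p_j-x)$ we have
\[
W(r)=\sum_jw_jK(p_j-x)+xD(x)-\frac b\kappa\chi(D(x)).
\]
The convex function $s\mapsto xs-(b/\kappa)\chi(s)$ has its minimum $-\int_x^b\ell$ at $s=\ell(x)$. Hence $W(r)\ge V(x)$, with equality when $x$ is one of the $x_i$. This proves (a).

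In particular the $W(q_{i\cdot})$ are all equal, so $\cL$ is also stationary under $w\to w+\eta\alpha$ when $\sum\alpha_i=0$. The other two hypotheses of (b) say that $E$ and $\cS$ are stationary in this direction, and then so is $C$. By the second-order condition for a constrained maximum,
\[
0\ge\frac{d^2\cL}{d\eta^2}=Q(\alpha)-\frac b\kappa\sum_iw_i\chi''(s_i)\Big(\sum_jq_{ij}\alpha_j\Big)^2\ge Q(\alpha).\qedhere
\]
\end{proof}

When $\sum\alpha_i=0$, two integrations by parts give
\be\label{Qint}
Q(\alpha)=\iint\sigma'(A-x-y)\,\mu(x)\mu(y)\,dx\,dy,\qquad \mu(x)=\sum_{x_i\le x}\alpha_i .
\ee
This yields a preliminary bound, which will allow us to pass to limits.

\begin{lemma}\label{five}
$M\le5$.
\end{lemma}

\begin{proof}
Suppose $M\ge6$. Let $P$ be the $5\times5$ matrix of the form \eqref{Qint} on the indicator functions of the intervals $(x_i,x_{i+1})$, $i\le5$. With $X=e^x$ and $Y=e^{A-y}$,
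\[
\sigma'(A-x-y)=\frac{XY}{(X+Y)^2}=XY\int_0^\infty e^{-zX}e^{-zY}z\,dz .
\]
For increasing $X_i$ and $z_j$, the determinant $\det[e^{-z_jX_i}]$ is nonzero, with a sign depending only on its order. By the Cauchy-Binet formula, $\det[(X_i+Y_j)^{-2}]>0$ when the $X_i$ and $Y_j$ are both increasing. Since $Y$ decreases with $y$, integration shows that the leading minor of $P$ of order $r$ has sign $(-1)^{r(r-1)/2}$. These signs are $+,-,-,+,+$, so $P$ has three positive eigenvalues. A three-dimensional positive subspace contains a nonzero $\alpha$ satisfying the two remaining conditions of Lemma \ref{variations}(b), a contradiction.
\end{proof}

Let $G=D'/\ell'$, so that $V''$ has the sign of $G-1$.

\begin{lemma}\label{basic}
(a) $G(x_i)\le1$, and so $\sum_jw_j\sigma'(t_{ij})\le1/x_i$.

(b) $G>1$ somewhere in each interval $(x_i,x_{i+1})$. Moreover $x_2>1/2$ and $p_M<x_2$.

(c) For every $i$ we have $s_i\le4(1+t_{1i}^+)/x_i$ and $0\le\max V\le2(1+t_{1i}^+)s_i$.
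\end{lemma}

\begin{proof}
Part (a) says that $V''(x_i)\le0$. The function $V$ is analytic and nonconstant, so it has a local minimum between consecutive maxima, and $V''>0$ somewhere between them. Thus $G$ has a local maximum at some $y\in(x_1,x_2)$. There $(\log(-D'))'=-(1-1/n)/y$. The left side is a weighted average of the numbers $-\tanh\frac{y-p_j}2$. Hence $y>1/2$, and some $p_j<y$. This proves (b).

For (c), note that $V(x_i)\ge V(b)\ge0$, and that $\int_{x_i}^b\ell\ge x_is_i^2/2$ by \eqref{ell}. Both claims now follow from $\sum_jw_jK(t_{ij})\le2(1+t_{1i}^+)s_i$.
\end{proof}

\begin{lemma}\label{two}
Divide the terms of $-D'=\sum_jw_j\sigma'(p_j-x)$ into two groups, with sums $\phi_0$ and $\phi_1$. Suppose that the first group has one term, or that all its steps satisfy $p_j\le0$. Then an interval $J\subset(0,b)$ on which $\phi_1\le b^{-3}/100$ contains at most two of the $x_i$.
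\end{lemma}

\begin{proof}
Each term is log-concave. So $(\log\phi_0)''$ is at most the weighted variance of the logarithmic derivatives $-\tanh\frac{x-p_j}2$ of the terms of $\phi_0$. In the first case this variance is $0$. In the second case these numbers lie in an interval of length $2e^{-x}$, and the variance is at most $e^{-2x}\le1/(4x^2)$. Hence $G_0=\phi_0/(-\ell')$ satisfies
\[
(\log G_0)''\le\frac1{4x^2}-\frac{1-1/n}{x^2}\le-\frac1{4b^2}.
\]
In particular $J_0=\{x\in J:G_0>1/2\}$ is an interval. On $J\setminus J_0$ we have $G\le1/2+b\phi_1<1$.

On $J_0$ the ratio $\rho=\phi_1/\phi_0$ is at most $b^{-2}/50$. From $|\phi_i'|,|\phi_i''|\le\phi_i$ we get $(\log(1+\rho))''\le7\rho<1/(4b^2)$. So $G=G_0(1+\rho)$ is log-concave on $J_0$, and $\{x\in J:G>1\}$ is an interval. By Lemma \ref{basic}(a,b), three of the $x_i$ in $J$ would disconnect this set.
\end{proof}

\subsection{$3$-podality}

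We can now state the main result.

\begin{theorem}\label{main}
There is a $k_0$ such that, in the $k$-star model with $k\ge k_0$, every maximizer is bipodal or tripodal.
\end{theorem}

The idea is as follows. The podes are crossings of the staircase $D$ with the curve $\ell$, and between consecutive podes the two graphs have equal areas under them. When $n$ is large, three podes force $b$ to be large, so that on the scale $b$ the steps become sharp. Podes which stay apart on this scale obey a limiting problem without entropy, in which we can improve on any configuration having too many. The limit does not distinguish podes which merge, and these are handled separately, using Lemmas \ref{variations}(b) and \ref{two}.

The proof has four steps.
\begin{enumerate}
\item Passing to a limit, with a parameter $\lambda=\lim A/b\le1$.
\item Proving three lemmas about this limit.
\item Showing that $M\le3$ when $\lambda=1$.
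\item Showing that $M\le3$ when $\lambda<1$.
\end{enumerate}
Throughout we consider a sequence of maximizers with $n\to\infty$ and $M\ge3$. We pass to subsequences without comment, so that $M$ is constant and the quantities under discussion converge in $[-\infty,\infty]$. Implied constants, and constants $c>0$, may depend on the subsequence. It suffices to show that $M=3$ along some subsequence.

\subsubsection{Step 1: Passing to the limit}

By Lemma \ref{basic}(b), $t_{1M}<p_M<x_M$ and $x_M>1/2$. Lemma \ref{basic}(c) then gives $s_M\le12$, so $x_M\ge cb$, and also $\max V=O(b)$. Since $V(0)\le\max V$ and $\int_0^b\ell\le b$,
\be\label{mass}
\sum_jw_jK(p_j)=O(b).
\ee
Some $w_j$ is at least $n/5$, and $p_M\le p_j$, so $K(p_M)=O(b/n)$. If $b$ stayed bounded we would have $A\to-\infty$. All steps would be negative, and Lemma \ref{two} would give $M\le2$. Therefore $b\to\infty$ and $p_M^+=o(b)$. Applying Lemma \ref{basic}(c) again,
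\[
s_M\to0,\qquad x_M/b\to1,\qquad \max V=o(b),\qquad \lambda:=\lim A/b\in[-\infty,1].
\]
By \eqref{mass}, $w_je^{p_j}=O(b)e^{p_j^+}$. Hence for $x\ge0$
\be\label{tails}
w_j\sigma'(p_j-x)=O(b)\,e^{-|x-p_j^+|},\qquad w_jK(p_j-x)=O(b)\,e^{p_j^+-x}.
\ee

Write $\xi_i,\ \omega_i,\ \bar s_i,\ \bar q_{ij}$ for the limits of $x_i/b,\ w_i,\ s_i,\ q_{ij}$. Then $\bar s_i=-\log\xi_i$. We call pode $i$ a \emph{hub} if $\xi_i=0$, a \emph{middle} pode if $0<\xi_i<1$, and a \emph{bulk} pode if $\xi_i=1$. For a hub $r$, the equation $V(x_r)=o(b)$ reads
\be\label{hub}
\sum_jw_jK(t_{rj})=(1+o(1))\,b .
\ee

By \eqref{mass}, $\omega_j<\infty$ whenever $\xi_j<\lambda$. By \eqref{tails}, $V(b\xi)/b\to F(\xi)-f(\xi)$ locally uniformly on $(0,1]$, where
\[
F(\xi)=\sum_{j:\,\xi_j<\lambda}\omega_j(\lambda-\xi_j-\xi)^+,\qquad f(\xi)=1-\xi+\xi\log\xi .
\]
So Lemma \ref{variations}(a) becomes
\be\label{touch}
F\le f\ \hbox{ on }(0,1],\qquad F(\xi_i)=f(\xi_i)\ \hbox{ whenever }\xi_i>0 .
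\ee
The function $F$ is convex and piecewise linear, while $f$ is smooth and strictly convex. At a middle pode $i$, therefore, $F$ is differentiable and has the same slope as $f$. That is,
\be\label{middle}
\bar s_i=\sum_{j:\,\xi_i+\xi_j<\lambda}\omega_j,\qquad\hbox{and}\qquad \omega_j=0\ \hbox{ if }\ \xi_i+\xi_j=\lambda .
\ee
Since $\bar s_i>0$, a middle pode has $\xi_i<\lambda$ and $\omega_i<\infty$. It also has $S_i\to0$. Indeed all $t_{ij}$ are $O(b)$, so the terms of $S_i$ with $\xi_i+\xi_j\ne\lambda$ are $O(e^{-cb})$ by \eqref{tails}, and in the other terms $w_j\to0$.

Suppose $\lambda>0$. Then hubs and middle podes have bounded measure, so the union $B$ of the bulk podes has measure $n-O(1)$. For bulk podes $i,j$ we have $q_{ij}\to0$ and
\[
w_iw_jq_{ij}\le(w_ie^{p_i})(w_je^{p_j})e^{-A}=O(e^{-cb}).
\]
Thus \emph{the mass of edges and the entropy in $B\times B$ tend to zero.}

\subsubsection{Step 2: Three lemmas}

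The first lemma says that a definite saving in cost can pay for a vanishing loss of entropy.

\begin{lemma}\label{surgery}
Fix $\eta>0$. There is no sequence of graphons $q'$, tending uniformly to $0$ on the square of a set $U$ of measure $2\sqrt\eta$, such that
\[
E(q')=E(q)-\eta+o(1),\qquad \cS(q')\ge\cS(q)-o(1),\qquad C(q')\le C(q)-3\eta .
\]
\end{lemma}

\begin{proof}
Raise $q'$ on $U\times U$ to the constant $\frac12+o(1)$ which restores $E$. This adds $2\eta\log2+o(1)$ to the entropy and at most $2\eta+o(1)$ to the cost, contradicting Lemma \ref{compare}.
\end{proof}

In all our applications $U$ is a part of $B$ not otherwise involved in the construction.

\begin{lemma}\label{rehome}
Suppose there is a middle pode, and that all hubs have $\omega_j=0$. Then, with sums taken over the middle podes,
\[
\sum\omega_i(1-\xi_i)\le\bar E:=\tfrac12\sum\omega_i\bar s_i .
\]
\end{lemma}

\begin{proof}
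By \eqref{middle}, $\lambda>0$ and $\bar E>0$. Delete all edges meeting a middle pode. This lowers $E$ by $\bar E+o(1)$, the entropy by $o(1)$, and the cost by at least $\sum\omega_i(1-\xi_i)-o(1)$. Then join a subset of $B$ of measure $(\bar E-\eta)/n$ completely to the rest of $B\setminus U$. This adds $\bar E-\eta+o(1)$ to $E$, adds at most $\bar E-\eta+o(1)$ to the cost, and loses $o(1)$ entropy. If the inequality failed, a small $\eta$ would contradict Lemma \ref{surgery}.
\end{proof}

The third lemma says that merging podes must have steps near their midpoint.

\begin{lemma}\label{bary}
Let $i<j$ with $\xi_i=\xi_j=\xi>0$. Let $I=[x_i,x_j]$ have length $h$ and midpoint $m$. Then there are podes $l,l'$, possibly equal, with $\xi_l=\xi_{l'}=\lambda-\xi$ and
\[
p_l\ge m-o(1+h),\qquad p_{l'}\le m+o(1+h).
\]
\end{lemma}

\begin{proof}
Put $h_*=\min(h,h^2)$. We have $D=\ell$ at both ends of $I$, and $\int_ID=\int_I\ell$. So the measures $-D'dx$ and $-\ell'dx$ on $I$ have the same mass, which is at least $h/b$, and the same mean. A density on $I$ whose logarithmic derivative is bounded by $L$ has its mean within $\min(h,Lh^2)$ of $m$. Applied to $-\ell'$, this shows that the common mean is $m+O(h^2/b)=m+o(h_*)$.

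Now $-D'$ is a mixture of the densities proportional to $\sigma'(p_l-x)$ on $I$, each with mean $m+O(h_*)$. By \eqref{tails}, those with $\xi_l\ne\lambda-\xi$ have total share $o(1)$. By symmetry it is therefore enough to prove the following, for each fixed $\theta\in(0,\frac12)$. If $\delta=m-p\ge\theta(1+h)$, then the density proportional to $\sigma'(p-x)$ on $I$ has mean at most $m-c_\theta h_*$, with $c_\theta>0$.

Conditioned on $|x-m|=z$, the mean of $m-x$ is
\[
z\,\frac{\sinh\delta\sinh z}{1+\cosh\delta\cosh z}\ \ge\ z\tanh\frac\theta2\tanh\frac z2 .
\]
The density decreases to the right of $m-\theta h$. So $[m-\theta h,m-\theta h/2]$ has at least half the mass of $[m-\theta h/2,m+\theta h/2]$, and $z\ge\theta h/2$ with probability at least $1/3$. The claim follows.
\end{proof}

\subsubsection{Step 3: The case $\lambda=1$}

Since $f(\xi)=O((1-\xi)^2)$ near $\xi=1$, \eqref{touch} shows that every hub has $\omega_j=0$.

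\medskip\noindent\emph{There is no middle pode.} Suppose there were. Multiply $F(\xi_i)=f(\xi_i)$ by $\omega_i$ and sum over the middle podes. Using \eqref{middle} we get
\[
2\bar E-2\sum\omega_i\xi_i\bar s_i=\sum\omega_i(1-\xi_i-\xi_i\bar s_i).
\]
Since $\xi_i\bar s_i<1-\xi_i$, and some middle pode has $\omega_i>0$, this gives $\bar E<\sum\omega_i(1-\xi_i)$. That contradicts Lemma \ref{rehome}.

\medskip\noindent\emph{There is at most one hub.} Suppose the hubs are $1,\dots,r$ with $r\ge2$, and let $X\to0$ be their total measure. Then $x_r>1/2$, so $s_r\le\log2b$. Let $Z$ be the set of bulk podes $j$ with $t_{rj}\ge\sqrt b$. In \eqref{hub} the hubs contribute $O(Xb)$, and the bulk podes outside $Z$ contribute $O(\sqrt b\,s_r)$. Hence
\be\label{Zsum}
\sum_{j\in Z}w_jt_{rj}=(1+o(1))\,b .
\ee
Let $j\in Z$. From $p_M<x_2\le x_r$ we get $x_j+t_{rj}=p_r<x_M$. So $s_j\ge t_{rj}/b\ge b^{-1/2}$ by \eqref{ell}. Pode $j$ is joined to every hub with density tending to $1$, and its degree into $B$ is $O(e^{-cb})$. Thus $s_j=(1+o(1))X$.

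Since $D(x)\ge X\sigma(p_r-x)$, the equality $V(x_j)=V(x_M)$ and the convexity of $\ell$ give
\[
X(t_{rj}-1)\le\int_{x_j}^{x_M}D=\int_{x_j}^{x_M}\ell\le\frac{(b-x_j)s_j}2\le\frac{bs_j^2}2 .
\]
Therefore $X\ge(2-o(1))t_{rj}/b$. By \eqref{Zsum}, $X\sum_{j\in Z}w_j\ge2-o(1)$.

We can thus choose a subset of the podes in $Z$, of measure $(2+o(1))/X$, and delete its edges to the hubs. This lowers $E$ by $2+o(1)$ and the entropy by $o(1)$. The chosen vertices have degree $o(1)$, where $\chi'\to1$, so the cost falls by at least $2-o(1)$. Next insert a clique on a subset of $B$ of measure $\sqrt{4-2\eta}$. This adds $2-\eta+o(1)$ to $E$ and loses $o(1)$ entropy. By the concavity of $\chi$ it adds at most $2(1-e^{-2})+o(1)$ to the cost. The net saving is at least $2e^{-2}-o(1)$, and a small $\eta$ contradicts Lemma \ref{surgery}.

\medskip\noindent\emph{Conclusion.} As $M\ge3$, there are at least two bulk podes. By Lemma \ref{bary} there is then a hub. On the interval spanned by the $x_j$ of the bulk podes, all terms of $-D'$ other than that of the hub are $O(e^{-cb})$. By Lemma \ref{two} there are only two bulk podes, and $M=3$.

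\subsubsection{Step 4: The case $\lambda<1$}

By Lemma \ref{bary}, $M$ is the only bulk pode. Also $p_M\le-cb$. By Lemma \ref{basic}(a,b), every pode $i\ge2$ has bounded degree into the bulk:
\be\label{four}
w_Mq_{iM}\le2w_M\sigma'(t_{iM})\le4 .
\ee

First suppose there is no middle pode, so that $1,\dots,r=M-1$ are hubs. By \eqref{hub}, $(1+o(1))b\le2(1+A^+)s_r$. Here $s_r\to\infty$, $s_r\le\log2b$ and $x_r\le be^{-s_r}$. Consequently
\be\label{Abig}
A\ge\frac b{3s_r}\ge\frac b{3\log2b},\qquad x_r=o(A).
\ee
The steps of the hubs are thus at distance at least $A/2$ from $[x_1,x_r]$. By \eqref{tails} they contribute $o(b^{-3})$ to $-D'$ on this interval. Lemma \ref{two} gives $r\le2$, so $M=3$.

From now on suppose there is a middle pode, so that $0<\lambda<1$. All podes but $M$ have bounded measure. By \eqref{four} the degrees $s_i$ with $i\ge2$ are bounded, so only pode $1$ can be a hub. By \eqref{tails}, $S_M\to0$ and $w_Mq_{iM}\to0$ for every middle pode $i$. We must show that there is only one middle pode.

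\medskip\noindent\emph{All middle podes have the same $\xi_i$.} Let $\zeta_1<\dots<\zeta_r$ be the values taken, and suppose $r\ge2$. Put $\zeta_0=0$ and $\zeta_{r+1}=1$. For $0\le a\le r$ let $\Omega_a$ be the sum of the $\omega_l$ with $\xi_l=\zeta_a$. The corners of $F$ are the points $\lambda-\zeta_a$ with $\Omega_a>0$. By \eqref{touch} and the strict convexity of $f$, each of the $r$ intervals $(\zeta_1,\zeta_2),\dots,(\zeta_r,\zeta_{r+1})$ contains a corner. So at most one $\Omega_a$ vanishes. We may therefore choose podes $i,j$ with $\xi_i=\zeta_{r-1}$ and $\xi_j=\zeta_r$ such that $\omega_i,\omega_j$ are not both zero. By \eqref{middle}, $\xi_i+\xi_j\ne\lambda$.

Let $\lambda-\zeta_a$ be a corner in $(\xi_i,\xi_j)$. There is another corner to its right, so $a\ge1$. We have $\zeta_a+\xi_i<\lambda<\zeta_a+\xi_j$, and in particular $2\xi_j>\lambda$.

Now add fixed amounts $\alpha_i,\alpha_j$ to $w_i,w_j$ at the expense of $w_M$, keeping all the densities. Since $S_i,S_j,S_M$ and $H(q_{ij})$ tend to $0$, the entropy falls by at most $o(1)$. The changes in $E$ and $C$ converge to
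\begin{align*}
\hat E&=\alpha_i\bar s_i+\alpha_j\bar s_j+\tfrac12\alpha_i^2\bar q_{ii}+\alpha_i\alpha_j\bar q_{ij},\\
\hat C&=\sum_{l\ \rm middle}\big[(\omega_l+\alpha_l)(1-\xi_le^{-\delta_l})-\omega_l(1-\xi_l)\big],
\end{align*}
where $\delta_l=\alpha_i\bar q_{li}+\alpha_j\bar q_{lj}$, and $\alpha_l=0$ for $l\ne i,j$. At the origin, the partial derivatives of $\lambda\hat E-\hat C$ are $F(\xi_i)-f(\xi_i)=0$ and $F(\xi_j)-f(\xi_j)=0$. Its Hessian form is
\be\label{hess}
\alpha_i^2(\lambda-2\xi_i)^++2\alpha_i\alpha_j(\lambda-\xi_i-\xi_j)^++\sum_{l\ \rm middle}\omega_l\xi_l\delta_l^2 .
\ee
The last sum is at least $\Omega_a\zeta_a\alpha_i^2>0$ when $\alpha_i\ne0$. We claim that \eqref{hess} is positive at $(\alpha_i,\alpha_j)=(\bar s_j,-\bar s_i)$, which is tangent to the curve $\hat E=0$.

If $a\le r-1$, then $\xi_i+\xi_j>\lambda$. The cross term vanishes, and the claim is clear.

If $a=r$, then $\lambda-\xi_j$ is the only corner in $(\xi_i,\xi_j)$. Put
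\[
X=\bar s_j,\qquad \Delta=\bar s_i-\bar s_j=\Omega_r,\qquad \beta=\frac{1-e^{-\Delta}}\Delta,\qquad \theta=\frac{\lambda-\xi_i-\xi_j}{\xi_j}>0 .
\]
The equation $F(\xi_i)-F(\xi_j)=f(\xi_i)-f(\xi_j)$ gives $\theta=\beta-e^{-\Delta}$. Hence \eqref{hess} is at least
\be\label{hess2}
\xi_jX\,\big[X(1+\Delta-\beta)-2\Delta\theta\big].
\ee
Next, $f(\xi_j)=F(\xi_j)\ge X(\lambda-\xi_i-\xi_j)$, which says that $(e^X-1-X)/X\ge\theta$. For $X<3$ the left side is at most $3X/(6-2X)$, by comparison of power series. So in all cases $X\ge6\theta/(3+2\theta)$. Thus \eqref{hess2} is positive provided $3(1-\beta)>2\Delta\theta$. This holds because
\[
\Delta e^\Delta\big[3(1-\beta)-2\Delta\theta\big]=(\Delta-3)e^\Delta+3+2\Delta+2\Delta^2=\frac32\Delta^2+\sum_{l\ge4}\frac{(l-3)\Delta^l}{l!}>0 .
\]
The claim is proven.

It follows that $\hat C<0$ on the curve $\hat E=0$, on both sides of the origin and close to it. There $\alpha_i$ and $\alpha_j$ have opposite signs, so on at least one side the new measures have positive limits. Fix such a point, and decrease $\alpha_j$ slightly. We obtain $\hat E=-\eta<0$ and $\hat C<-3\eta$, contradicting Lemma \ref{surgery}.

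\medskip\noindent\emph{There is only one middle pode.} Suppose there are several, with common limit $\xi$. Since $0<\lambda-\xi<1$, Lemma \ref{bary} forces $\lambda-\xi=\xi$. By \eqref{middle}, pode $1$ is a hub. Let $i=2$ and $j=M-1$, let $I,h,m$ be as in Lemma \ref{bary}, and put $\Delta=s_i-s_j=O(h/b)$.

The steps of the middle podes lie between $p_j=A-m-h/2$ and $p_i=A-m+h/2$. So for large $n$ the lemma gives $|A-2m|\le1+3h/4$. Under Lebesgue measure on $I\times I$, the variable $z=x+y-2m$ has density $(h-|z|)^+$. This is at least $h/4$ on some interval of length $\min(1,h/2)$ lying within distance $2$ of $A-2m$. Writing $e_l$ for the coordinate vectors, \eqref{Qint} gives
\be\label{gain}
Q(e_i-e_j)=\iint_{I\times I}\sigma'(A-x-y)\,dx\,dy\ge c\min(h,h^2).
\ee

We correct this direction so that Lemma \ref{variations}(b) applies. Let
\[
\alpha=(e_i-e_j)+a_1(e_1-e_M)+a_2(e_j-e_M),
\]
where
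\begin{align*}
a_1(s_1-s_M)+a_2(s_j-s_M)&=-\Delta,\\
a_1(S_1-S_M)+a_2(S_j-S_M)&=S_j-S_i .
\end{align*}
Here $s_1\to\infty$, $s_j-s_M\to-\log\xi>0$, and $S_j,S_M\to0$. Since $w_Mq_{1M}=s_1-O(1)$ and $t_{1M}\le-cb$, we have $S_1\ge cbs_1$. Since $(H\circ\sigma)'=-t\sigma'(t)$ and the relevant arguments are $O(b)$, we have $|S_i-S_j|\le O(b)\int_I|D'|=O(b\Delta)$. The system therefore has a solution, with $a_1s_1=O(\Delta)$ and $a_2=O(\Delta)$.

The integral of $\sigma'(A-x-y)$ over a rectangle is at most the length of either side. So by \eqref{Qint}
\[
Q(\alpha)=Q(e_i-e_j)+O(h\Delta+b\Delta^2)=Q(e_i-e_j)+O(h^2/b).
\]
As $h=o(b)$ and $b\to\infty$, \eqref{gain} shows that $Q(\alpha)>0$ for large $n$. This contradicts Lemma \ref{variations}(b).

\medskip
Thus $M=3$ in every case, and Theorem \ref{main} is proven. \qed

\medskip
We record what the proof says about tripodal maximizers.

\begin{proposition}\label{types}
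Every sequence of tripodal maximizers with $n\to\infty$ has a subsequence of one of the following types:
\begin{itemize}
\item[(I)] $\lambda=1$, with one hub and two bulk podes;
\item[(II)] $0<\lambda<1$, with one hub, one middle pode and one bulk pode;
\item[(III)] $0\le\lambda<1$, with two hubs and one bulk pode.
\end{itemize}
\end{proposition}

\section{Phase space}

We now locate the third pode, using the coordinates $E=n^2(1-\epsilon)/2$ and $C=n(1-\tau)$. Let
\[
\Gamma(I)=\sqrt{2I}\,\big(1-e^{-\sqrt{2I}}\big),\qquad \gamma(I)=\Gamma(I)-I .
\]
The derivative of $\gamma$ with respect to $x=\sqrt{2I}$ is $(1-x)(1-e^{-x})$. So $\gamma$ rises from $\gamma(0)=0$ and then decreases to $-\infty$. It has a single positive zero $E_*=1.269\ldots$.

For $E=O(\log n)$, three curves organize the picture. Up to errors $o(1)$, the Erd\H{o}s-R\'enyi graphon has $C=2E$, the graphon in which $g$ is a clique has $C=E$, and the graphon in which $q$ is a clique has $C=\Gamma(E)$. Taking convex combinations shows that the points strictly between these curves lie in the interior of the phase space.

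\begin{theorem}\label{window}
There is a constant $L$ such that, for each $\delta>0$ and all sufficiently large $k$, every maximizer with $E\le E_*-\delta$ or $E\ge L\log k$ is bipodal.
\end{theorem}

\begin{theorem}\label{region}
For each $\delta\in(0,1)$ there is an $a>0$ such that the following hold for all sufficiently large $k$ and all maximizers with $E\le a\log k$.
\begin{itemize}
\item[(a)] If $C\ge E+\delta$, the maximizer is bipodal.
\item[(b)] If $C\ge\Gamma(E)+\delta$ and $-1/\delta\le C-E\le-\delta$, the maximizer has exactly three podes.
\end{itemize}
\end{theorem}

For fixed $E>E_*$, part (b) applies to every $C$ strictly between $\Gamma(E)$ and $E$. It also applies to $C=E-\frac1{10}$ for all $2\le E\le a\log k$, because $\gamma(2)=-2e^{-2}$. So the bound in Theorem \ref{main} is attained for every large $k$. Likewise the constant $E_*$ and the order $\log k$ in Theorem \ref{window} cannot be improved.

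\subsection{Proof of Theorems \ref{window} and \ref{region}(a)}

A failure of either statement would give a sequence of tripodal maximizers contradicting the following lemma.

\begin{lemma}
Along a subsequence as in Proposition \ref{types}, $\liminf E\ge E_*$ and $E=O(\log n)$. If $E=o(\log n)$, then $\limsup(C-E)\le0$.
\end{lemma}

\begin{proof}
\emph{Type (I).} Let $h=x_3-x_2$, and let $y=w_2q_{12}+w_3q_{13}$ be the degree of the hub into the bulk. Since $w_1\to0$, we have $E=w_1y+o(1)$ and $C\le\kappa w_1y+o(1)$. Lemma \ref{bary} and \eqref{hub} give
\[
t_{12}=\tfrac h2+o(1+h),\qquad t_{13}=-\tfrac h2+o(1+h),\qquad w_2K(t_{12})+w_3K(t_{13})=(1+o(1))b .
\]
By \eqref{ell} and \eqref{tails},
\[
h/b\le s_2-s_3=w_1(q_{12}-q_{13})+o(h/b)\le w_1\tanh(h/4)+o(h/b).
\]
The function $K/\sigma$ has derivative in $(0,1)$. For $t>0$ it is at most $t/\tanh(t/2)$, because $\log(1+e^{-t})\le te^{-t}/(1-e^{-t})$. Hence
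\[
w_1\ge(1-o(1))\frac h{b\tanh(h/4)},\qquad y\ge(1-o(1))\frac{2b\tanh(h/4)}h ,
\]
and so $\liminf E\ge2$.

In the other direction, Lemma \ref{basic}(c) gives $s_2=O((1+h)/b)$, and $s_2\ge w_1q_{12}\ge cw_1$. Also $w_2=O(b/(1+h))$, since $K(t_{12})\ge c(1+h)$. Finally $w_3q_{13}=O(\min(b,ne^{-h/4}))$. Therefore
\[
E=O\big(1+(1+h)\min(1,ne^{-h/4})\big)=O(\log n),
\]
and $C\le E+o(1)$.

\smallskip
For the other two types put $y_i=w_3q_{i3}$ for $i=1,2$. By \eqref{mass}, $y_1=O(b)$. In type (II), $y_1=s_1-O(1)\to\infty$. In type (III), $-D'>1/b$ somewhere in $(x_1,x_2)$, where the hubs contribute $o(b^{-3})$; so $y_1\ge1/(2b)$. On the other hand $y_1\le ne^{t_{13}}$, and $t_{13}\le-cb$. Thus $b=O(\log n)$ in both types.

\smallskip
\emph{Type (II).} Here $E=w_1y_1+O(1)=O(\log n)$. If $E/\log n$ does not tend to $0$, then $E\to\infty$ along our subsequence and there is nothing more to prove. So suppose $E=o(\log n)$.

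The function $F$ is Lipschitz, $F\le f$, and $f'(0^+)=-\infty$. Hence $F(0)<f(0)=1$. By \eqref{hub}, $2y_1\ge w_3K(t_{13})=(1-F(0)+o(1))b$. From $w_3\sigma(t_{13})=O(b)$ and $t_{13}=O(b)$ we also get $b\ge c\log n$. So $y_1\ge c\log n$, which forces $\omega_1=0$.

By \eqref{middle} the middle pode is then a clique in the limit, with $\omega_2=\bar s_2>0$. Put $I=\omega_2^2/2$. We obtain
\[
E=w_1y_1+I+o(1),\qquad C\le w_1y_1+\Gamma(I)+o(1).
\]
Lemma \ref{rehome} says that $\Gamma(I)\le I$. Hence $I\ge E_*$ and $C\le E+o(1)$.

\smallskip
\emph{Type (III).} Let $X=w_1+w_2$. By \eqref{Abig} the densities among the hubs tend to $1$, and $w_3^2q_{33}=O(b^2)e^{-A}\to0$. By \eqref{four}, $y_2\le4$. Thus $X=(1+o(1))s_2\to\infty$, while $s_2\le\log2b$.

We claim that $y_1=O(x_2)$. If $x_2-x_1\le2$, then $y_1\le e^2y_2$, and $x_2>1/2$. Otherwise $D-s_2\ge cy_1$ on $[x_1,x_1+1]$, so
\[
cy_1\le\int_{x_1}^{x_2}(D-s_2)=\int_{x_1}^{x_2}(\ell-s_2)\le\int_0^{x_2}\log\frac{x_2}x\,dx=x_2 .
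\]
Since $x_2\le be^{-s_2}$, the claim gives $Y:=w_1y_1+w_2y_2=O(bs_2e^{-s_2})=O(b)$. Finally,
\[
E=(1+o(1))X^2/2+Y,\qquad C\le X+\kappa Y+o(1).
\]
So $E\to\infty$, $E=O(\log n)$ and $C-E\to-\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{region}(b)}

Suppose the statement fails. By Theorem \ref{main} there is then a sequence of bipodal maximizers satisfying its hypotheses, with $n\to\infty$ and $E=o(\log n)$. We may assume that $C-E\to\gamma(I_0)<0$ for some $I_0>E_*$. Note that $\gamma\ge\gamma(I_0)$ on $[0,I_0]$. Since $\gamma(E)\le C-E-\delta$, it follows that $\liminf E>I_0$. Put $\Lambda=\log(n/E)=(1+o(1))\log n$.

We first build a tripodal competitor. Fix $I_1$ with $I_0<I_1<\liminf E$, and fix $\eta$ with $0<\eta<\gamma(I_0)-\gamma(I_1)$. Take a clique with edge mass $I_1$ and a disjoint set of measure $\eta$. Join this set to the remaining vertices with the constant density, of order $E/n$, which brings the total edge mass to $E$. The cost is at most $E+\gamma(I_1)+\eta+o(1)$, which is less than $C$ for large $n$. By Lemma \ref{compare}, and since $H(r)\ge r\log(1/r)$, our maximizers satisfy
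\be\label{lower}
\cS\ge(E-I_1)\Lambda-o(\log n).
\ee

Now let the two podes of the maximizer have measures $w\le n-w$. Let $I$, $N$ and $N_0$ be the edge masses inside the small pode, between the podes, and inside the large pode. Thus $E=I+N+N_0$ and $w\ge\sqrt{2I}$. The large pode has degree at most $4E/n$, so its cost is at least $N+2N_0-o(1)$. The small pode has cost at least $\Psi(w,2I+N)$, where $\Psi(w,z)=w(1-e^{-z/w})$ is strictly increasing in each variable. With $J=I-N_0$ this gives
\be\label{costs}
\Psi(w,2I+N)-J\le C-E+o(1)\le-\delta/2 .
\ee
In particular $N_0\le I$ and $\Gamma(I)\le\Psi(w,2I)<I$. The last inequalities force $I>E_*$ and $1<w<2I\le2E$. Hence $\Psi(w,2I+N)\ge w/2$. Also $N_0\le\min(w^2,E)\le w\sqrt E$.

To bound the entropy we use $H(r)\le rt+e^{-t}$, with $t=\Lambda$ between the podes and $t=2\log n$ inside the large pode:
\[
\cS\le N\Lambda+wE+2N_0\log n+\tfrac12+w^2=(N+2N_0)\Lambda+o(w\log n).
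\]
Since $N+2N_0=E-J$, comparison with \eqref{lower} gives $J\le I_1+o(w)$. But $w/2\le J$ by \eqref{costs}. So $w$ is bounded, and with it $I$ and $N_0$.

We pass to limits, keeping the same letters and allowing $N=\infty$. As $I_1$ may be arbitrarily close to $I_0$, we have $0\le J\le I_0$. Then $N+2N_0=\lim E-J>0$. So at least one of the inequalities $\Psi(w,2I+N)\ge\Gamma(I)\ge\Gamma(J)$ is strict, and \eqref{costs} yields
\[
\gamma(I_0)\ge\Psi(w,2I+N)-J>\gamma(J)\ge\gamma(I_0).
\]
This contradiction completes the proof. \qed

\section{Conclusion}

For large stars the number of podes is two or three, and we know where each occurs to good accuracy. The reason for a third pode can be seen in the competitor used for Theorem \ref{region}(b). The missing edges have two jobs to do. Packed into a clique they do the least damage to the star density, but they carry no entropy. Spread between a small set and all other vertices they carry a great deal. When $1-\epsilon$ is of order $k^{-2}$ and $\tau$ is large, no single small pode can do both jobs efficiently.

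Our argument passes to the limit $k\to\infty$, and so it does not reach the statement one would most like, a bound of three for every $k$. For the finitely many $k\ge3$ below $k_0$, Lemma \ref{five} leaves open the possibility of four or five podes.

\medskip\noindent{\bf Question 1.} Does Theorem \ref{main} hold for every $k$?

\medskip
The tripodal region we found is governed by the slowly growing parameter $\log k$, which suggests that it may first appear at a rather large value of $k$.

\medskip\noindent{\bf Question 2.} What is the smallest $k$ for which some maximizer is not bipodal?

\end{document}
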